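# Truncating at the free wave: a short proof of Zhang's theorem on massless Dirac equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved global existence, uniqueness and local charge decay for a class of one-dimensional massless Dirac equations with bounded data of small charge. We give a short, self-contained proof. We truncate each unknown at twice the modulus of its free wave and solve the resulting globally Lipschitz problem. One integration along a characteristic then shows that the truncation never acts.

## 1. The theorem

For $U=(u,v):\mathbb R\times[0,\infty)\to\mathbb C^2$, consider

$$
i(u_t+u_x)=G_1(u,v),\qquad i(v_t-v_x)=G_2(u,v),\qquad U|_{t=0}=U_0=(u_0,v_0), \tag{1}
$$

where $G_1=\partial_{\bar u}W+F_1$ and $G_2=\partial_{\bar v}W+F_2$. The hypotheses are those of Zhang [11]:

* **(A1)** $W=w(|u|^2,|v|^2)$ for a real polynomial $w(p,q)$.
* **(A2)** $F_1,F_2$ are cubic polynomials in $u,v,\bar u,\bar v$, and $|\bar uF_1|+|\bar vF_2|\le c|u|^2|v|^2$ for some $c>0$.

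Examples are the massless Thirring model ($w=\alpha pq$, $F=0$), the Federbusch model ($w=\alpha(p+q)pq$, $F=0$) and the massless Gross–Neveu model (which has $w=0$). The main proof uses only smoothness of $G$ and the following consequences of the hypotheses:

$$
G_1=w_p\,u+F_1,\quad G_2=w_q\,v+F_2,\quad w_p,w_q\in\mathbb R,\quad |F_1|\le c|u||v|^2,\quad |F_2|\le c|u|^2|v|. \tag{2}
$$

As in [11], $U$ is a *strong solution* on $[0,T]$ if it is the limit in $C([0,T];L^2)$ of classical solutions whose data tend to $U_0$ in $L^2$. It is *global* if this holds for every $T$. "Classical" may mean either $C^1$ or $C([0,T];H^1)\cap C^1([0,T];L^2)$. The approximants we construct belong to both classes.

**Theorem 1.** *Let $u_0,v_0\in L^2(\mathbb R)\cap L^\infty(\mathbb R)$ satisfy*

$$
4c\|u_0\|_2^2<1,\qquad 4c\|v_0\|_2^2<1. \tag{3}
$$

**(a)** *Problem (1) has a global strong solution $U\in C([0,\infty);L^2)\cap L^\infty(\mathbb R\times[0,\infty))$, and*

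$$
|u(x,t)|\le 2|u_0(x-t)|,\qquad |v(x,t)|\le 2|v_0(x+t)|. \tag{4}
$$

**(b)** *On each strip $\mathbb R\times[0,T]$, $U$ is the unique bounded distributional solution of (1). It is also the unique strong solution that is a limit of uniformly bounded classical solutions.*

**(c)** *For all $a<b$, $\int_a^b(|u|^2+|v|^2)(x,t)\,dx\to0$ as $t\to\infty$.*

This is Theorem 1.1 of [11], with explicit constants. Uniqueness is obtained there from an energy estimate for the difference of two solutions, with constants depending on their sup norms. That estimate applies to the two classes in (b).

One could also read "unique" as allowing approximants with no uniform bound. Section 4 proves uniqueness in that sense for every $W$ for which it holds throughout the class (A2). For all other $W$, including the Federbusch potential, it gives a counterexample.

## 2. Earlier work and what is new

The only proof I know under the full hypotheses (A1)–(A2) is Zhang's. It starts from a local $H^1$ solution. A Glimm–Bony functional and a continuity argument bound $\iint|u|^2|v|^2$. Green's formula on triangles then bounds the fluxes through characteristics, which gives a pointwise estimate like (4). An $H^1$ estimate continues the solution, and an $L^2$ limit handles rough data.

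For particular models, large data and a mass term are allowed:

* Delgado [3] treated the Thirring and Federbusch models, using the fact that the nonlinearity drops out of the equations for $|u|^2$ and $|v|^2$.
* Huh [6] obtained the $L^\infty$ bound for Gross–Neveu from local charge conservation and an integrating factor.
* Global $L^2$ results are due to Huh [5] (massless) and Candy [2] for Thirring, and to Huh–Moon [7] and Zhang–Zhao [12] for Gross–Neveu.
* Selberg [9] greatly simplified the $L^2$ theory, using trilinear estimates in spaces built from characteristic fluxes and travelling majorants.

These results do not cover Theorem 1. They concern models with conserved charge, which (A2) does not provide. Indeed, large data can blow up under (A2) (Section 5). Also, the trilinear estimates in [9] do not handle terms such as $|u|^2u$ or $|v|^4u$, which (A1) allows.

**What is new** is the proof. Instead of deriving (4) for a local solution and then continuing that solution, we build (4) into the equation. One contraction produces the solution, directly for rough data and on an arbitrary time interval. Smallness is used only in Step 2 below.

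The proof needs no interaction functional, conservation law, flux estimate, multilinear estimate, continuity argument or continuation criterion. It quotes no existence or regularity theorem for PDE. Sections 4 and 5 are complements that I have not seen elsewhere, and Theorem 1 does not depend on them.

The ingredients have precedents. Tartar [10] (see also [1]) exploited the fact that waves of different speeds have finite total interaction. Travelling barriers appear in Illner–Shinbrot [8]. Truncation at a barrier is familiar from the method of upper and lower solutions, and exponentially weighted norms are Bielecki's device.

## 3. Proof of Theorem 1

Fix $T>0$ and work on $\Sigma=\mathbb R\times[0,T]$. Choose bounded Borel representatives of the data. Until Step 5, functions are defined everywhere and $\|\cdot\|_\infty$ is the true supremum.

Put $N=-i(G_1,G_2)$. Integrated along characteristics, (1) reads

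$$
U=SU_0+JN(U), \tag{5}
$$

where $SU_0(x,t)=(u_0(x-t),v_0(x+t))$ and

$$
Jf(x,t)=\int_0^t\big(f_1(x-t+s,s),\ f_2(x+t-s,s)\big)\,ds .
$$

Let $B\subset\mathbb C^2$ be a closed ball about $0$ of radius at least $2\|u_0\|_\infty+2\|v_0\|_\infty$. Let $L>0$ bound the real Jacobian $N'$ on $B$. For $r\in\{2,\infty\}$, set

$$
[f]_r=\sup_{0\le t\le T}e^{-4Lt}\|f(\cdot,t)\|_r .
$$

Minkowski's inequality gives $\|Jf(\cdot,t)\|_r\le2\int_0^t\|f(\cdot,s)\|_r\,ds$. Hence

$$
|f|\le L|g|\ \text{ on }\Sigma\quad\Longrightarrow\quad [Jf]_r\le\tfrac12[g]_r. \tag{6}
$$

In particular, let $U,V$ be $B$-valued solutions of (5) with data $U_0,V_0$, and suppose $[U-V]_r<\infty$. Then $[U-V]_r\le2\|U_0-V_0\|_r+\frac12[U-V]_r$, so

$$
[U-V]_r\le4\|U_0-V_0\|_r. \tag{7}
$$

**Step 1. Solve a truncated equation.** For $\rho\ge0$, let $\pi_\rho$ be the nearest-point projection of $\mathbb C$ onto the disc $|z|\le\rho$. It is $1$-Lipschitz in $z$ and continuous in $(\rho,z)$, and $\pi_\rho z$ is a real multiple of $z$ of modulus $\min(|z|,\rho)$. For a function $U=(u,v)$ on $\Sigma$, define

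$$
\hat U=(\hat u,\hat v)=\big(\pi_{2|u_0(x-t)|}\,u,\ \ \pi_{2|v_0(x+t)|}\,v\big).
$$

Then $\hat U$ is $B$-valued, so $|N(\hat U)-N(\hat V)|\le L|U-V|$ for all $U,V$. By (6), the map $U\mapsto SU_0+JN(\hat U)$ is a contraction on the Banach space of bounded Borel functions $\Sigma\to\mathbb C^2$ with norm $[\cdot]_\infty$. Let $U$ be its fixed point.

**Step 2. The truncation never acts.** Fix $\xi\in\mathbb R$. Along the line $x=\xi+t$, the function $u$ is Lipschitz, starts at $u_0(\xi)$, and satisfies $\frac{d}{dt}u=-iG_1(\hat u,\hat v)$ for almost every $t$. Since $\bar u\hat u$ is real, the term $w_p\hat u$ does not affect $|u|^2$. By (2),

$$
\frac d{dt}|u|^2=2\operatorname{Im}\big(\bar u\,F_1(\hat u,\hat v)\big)\le2c\,|\hat v|^2|u|^2\le8c\,|v_0(\xi+2t)|^2\,|u|^2 .
$$

Gronwall's inequality and (3) give

$$
|u(\xi+t,t)|^2\le e^{4c\|v_0\|_2^2}\,|u_0(\xi)|^2\le4|u_0(\xi)|^2 .
$$

The same argument applies to $v$ along $x=\xi-t$. Thus (4) holds, so $\hat U=U$ and $U$ solves (5).

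By (7) with $r=\infty$, the solutions for different $T$ agree. They define a global solution, which is bounded by (4). Part (c) also follows from (4):

$$
\int_a^b(|u|^2+|v|^2)\,dx\le4\int_{a-t}^{b-t}|u_0|^2+4\int_{a+t}^{b+t}|v_0|^2\longrightarrow0 .
$$

**Step 3. Smooth data give classical solutions.** Suppose also that $U_0\in C_c^\infty$. The contraction then preserves continuity, so $U$ is continuous. By (4), it has compact support in $\Sigma$.

Translates of $U$ solve (5) with translated data. So (7) shows that $D_h=(U(\cdot+h,\cdot)-U)/h$ is bounded on $\Sigma$, uniformly in $h\neq0$. Taylor's formula in (5) therefore gives

$$
D_h=S\,\partial_xU_0+J\big(N'(U)D_h\big)+O(|h|)\qquad\text{uniformly on }\Sigma .
$$

Subtracting two such identities and using (6), we get

$$
[D_h-D_k]_\infty\le\tfrac12[D_h-D_k]_\infty+O(|h|+|k|).
$$

Hence $D_h$ converges uniformly as $h\to0$, so $U_x$ exists and is continuous. By (5), each component also has a continuous derivative along its own characteristics. Thus $U$ is a $C^1$ solution of (1). Having compact support in $\Sigma$, it also lies in $C([0,T];H^1)\cap C^1([0,T];L^2)$.

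**Step 4. $U$ is a strong solution.** For general data, cut off and mollify to get $U_0^n\in C_c^\infty$ with $U_0^n\to U_0$ in $L^2$. These operations increase neither the $L^2$ norm nor the sup norm of either component. Steps 1–3 give $B$-valued classical solutions $U^n$ with data $U_0^n$. By (4), $[U^n-U]_2$ is finite, so (7) yields

$$
\sup_{0\le t\le T}\|U^n(\cdot,t)-U(\cdot,t)\|_2\le4e^{4LT}\|U^n_0-U_0\|_2\longrightarrow0 .
$$

Hence $U\in C([0,T];L^2)$, and $U$ is a strong solution with uniformly bounded approximants. This proves (a).

**Step 5. Uniqueness.** In the coordinates $(x\mp t,t)$, the operator $\partial_t\pm\partial_x$ becomes $\partial_t$. So $V\in L^\infty(\Sigma)$ solves (1) in distributions exactly when it satisfies (5) almost everywhere.

Given such a $V$, enlarge $B$ to contain its values, adjust $L$, and put $m=\operatorname{ess\,sup}_\Sigma e^{-4Lt}|U-V|$. By Fubini's theorem, (6) also holds for essential suprema over $\Sigma$. Thus $m\le m/2$, and $V=U$ almost everywhere.

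Finally, suppose that $V$ is a strong solution with uniformly bounded approximants $V^n$. Then $N(V^n)\to N(V)$ in $C([0,T];L^2)$, so $V$ is a bounded distributional solution and equals $U$. This proves (b) and completes the proof. ∎

## 4. Uniqueness with unrestricted approximants

**Proposition 2.**

**(i)** *Suppose that $w_{pq}$ is constant, as for Thirring and Gross–Neveu. Then the solution in Theorem 1 is the only strong solution, with no boundedness assumption on competing solutions or their approximants.*

**(ii)** *Suppose that $w_{pq}$ is not constant and $F=0$, as for Federbusch. Then there are arbitrarily small $C_c^\infty$ data with more than one bounded global strong solution, if the approximants are unrestricted.*

*Proof of (i).* Let $V$ be a strong solution on $[0,T]$ with classical approximants $V^n$. For large $n$, the data $V_0^n$ satisfy (3). On each region $\Sigma\cap\{|x|+t\le R\}$, the function $V^n$ is bounded. The argument of Step 5, restricted to that region, identifies it with the solution of Theorem 1 with data $\mathbf 1_{[-R,R]}V_0^n$. So $V^n$ satisfies (4) with its own data.

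Pass to a subsequence such that, almost everywhere, $V^n\to V$, $V_0^n\to U_0$ and $|V_0^n|\le H$ for some $H\in L^2$. Then $V$ satisfies (4) almost everywhere, so it is bounded.

By hypothesis, $w_p=\alpha q+A(p)$ for a constant $\alpha$ and a polynomial $A$. For almost every $\xi$, (2) and (4) therefore give

$$
|G_1(V^n)(\xi+s,s)|\le C_\xi\big(1+H(\xi+2s)^2\big)\qquad\text{for a.e. }s,
$$

with $C_\xi$ independent of $n$. The right side is integrable on $[0,T]$, and the analogous bound holds for $G_2$. By dominated convergence along characteristics, $V$ satisfies (5) almost everywhere. Step 5 gives $V=U$. ∎

*Proof of (ii).* After exchanging the components and reflecting $x$ if necessary, we have $w_p=\sum_{j=0}^ka_j(p)q^j$ with $k\ge2$ and $a_k\not\equiv0$.

Since $F=0$, both moduli are transported. So for $C_c^\infty$ data of any size there is an explicit classical solution (compare [5]):

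$$
u(x,t)=u_0(x-t)\exp\Big(-\frac i2\int_{x-t}^{x+t}w_p\big(|u_0(x-t)|^2,|v_0(y)|^2\big)\,dy\Big),
$$

with the symmetric formula for $v$.

Fix a nonzero $u_0\in C_c^\infty((-\infty,0))$, as small as desired. Given $\theta\ge0$, choose $\phi\in C_c^\infty((-1,1))$ with $\int|\phi|^{2k}=2\theta$, and put $v_0^n(y)=n^{1/(2k)}\phi(ny)$. Then $\int|v_0^n|^{2j}\to0$ for $1\le j<k$, while $|v_0^n|^{2k}$ has mass $2\theta$ and support in $[-1/n,1/n]$.

Let $(u^n,v^n)$ be the solution with data $(u_0,v_0^n)$. Then $\|v^n(\cdot,t)\|_2=\|v_0^n\|_2\to0$. Writing $p=|u_0(x-t)|^2$, we also have

$$
u^n\longrightarrow u^{(\theta)}:=u_0(x-t)\exp\big(-it\,a_0(p)-i\theta\,a_k(p)\,\mathbf 1_{\{|x|<t\}}\big).
$$

The phase error tends to zero uniformly outside the two strips $|x\pm t|\le1/n$, and $|u^n|=|u^{(\theta)}|=|u_0(x-t)|$. So the convergence holds in $C([0,T];L^2)$ for every $T$.

Every $(u^{(\theta)},0)$ is therefore a bounded global strong solution with data $(u_0,0)$. Since $|u_0|^2$ takes a continuum of values, $a_k(|u_0|^2)u_0\not\equiv0$. Hence these solutions are not all equal. ∎

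The extra limits in (ii) do not solve (1) in distributions, by Theorem 1(b). Under the full hypotheses (A1)–(A2), uniqueness therefore needs a qualification such as the one in (b).

## 5. The sharp smallness condition

The factor $2$ in (4) was chosen for simplicity. A better barrier gives the optimal threshold. Suppose $|F_1|\le c_1|u||v|^2$ and $|F_2|\le c_2|u|^2|v|$ with $c_1,c_2>0$. Then Theorem 1 holds, with $\delta^{-1/2}$ in place of $2$, if (3) is replaced by

$$
\delta:=e^{-c_2\|u_0\|_2^2}+e^{-c_1\|v_0\|_2^2}-1>0. \tag{8}
$$

To see this, define

$$
f=\exp\Big(-c_2\int_{x-t}^\infty|u_0|^2\Big),\qquad g=\exp\Big(-c_1\int_{-\infty}^{x+t}|v_0|^2\Big),
$$

$$
P=\frac{|u_0(x-t)|^2f}{f+g-1},\qquad Q=\frac{|v_0(x+t)|^2g}{f+g-1}.
$$

The denominator is at least $\delta$. At $t=0$ we have $P\ge|u_0|^2$ and $Q\ge|v_0|^2$. Differentiating along characteristics gives

$$
(\partial_t+\partial_x)P=2c_1PQ,\qquad(\partial_t-\partial_x)Q=2c_2PQ .
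$$

(Explicit solutions of this kind go back to Hasimoto [4].) Now truncate at the radii $\sqrt P$ and $\sqrt Q$. Step 2 becomes $\frac d{dt}|u|^2\le2c_1Q|u|^2$, so $|u|^2\le P$, and likewise $|v|^2\le Q$. The other steps are unchanged apart from the radius of $B$.

For sharpness, take $W=0$, $F_1=ic_1|v|^2u$ and $F_2=ic_2|u|^2v$, which satisfy (A2). Let $u_0$ and $v_0$ be positive multiples of $\mathbf 1_{[-1,0]}$ and $\mathbf 1_{[0,1]}$. Then $(\sqrt P,\sqrt Q)$ is the exact solution as long as $f+g-1$ stays positive. If (8) fails, this denominator reaches zero by time $1$, and it first does so at a point with $-1\le x-t<0<x+t\le1$. The solution blows up there.
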